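\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\brank}{\underline{R}_s}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\perm}{perm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Banded Flattenings and the Determinant]{Banded Koszul Flattenings and Symmetric Border Rank of the Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Farnsworth's lower bound for the symmetric border rank of the $n\times n$ determinant. The proof uses no representation theory, gives a stronger bound for every $n\geq 5$, and applies without change to the permanent.
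\end{abstract}

\maketitle

\section{Introduction}

How many powers of linear forms are needed to approximate the determinant? Counting its partial derivatives shows that at least $\binom{n}{\lfloor n/2\rfloor}^2$ are needed (see \cite{LandTeit}). Farnsworth \cite{Farn} improved this using the Young flattenings of Landsberg and Ottaviani \cite{LandOtt}. In this note we obtain his bound, and a little more, by comparing coefficients of minors in the equations $\partial f/\partial y=\partial g/\partial x$. We work over $\mathbb{C}$.

\begin{definition}
Let $P\in S^nV$ be a form of degree $n$. Its symmetric border rank $\brank(P)$ is the least $r$ such that $P$ lies in the Zariski closure of the set of sums $\ell_1^n+\cdots+\ell_r^n$ with $\ell_1,\ldots,\ell_r\in V$.
\end{definition}

\begin{theorem}\label{main}
Let $n\geq 3$. If $n$ is even, then
\[
\brank(\Det_n)\geq\left(1+\frac{4(n+1)}{(3n-1)(n+2)^2}\right)\binom{n}{\frac n2}^2.
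\]
If $n$ is odd, then
\[
\brank(\Det_n)\geq\left(1+\frac{8(n+1)}{(2n-1)(n+3)^2}\right)\binom{n}{\frac{n-1}2}^2.
\]
\end{theorem}

This contains the main theorem of \cite{Farn}.

\begin{corollary}[Farnsworth]\label{farn}
Let $n\geq 5$. If $n$ is even, then
\[
\brank(\Det_n)\geq\left(1+\frac{8(n^3+6n^2-8)}{(n-1)(n+2)(n+4)^2(n^2-2)}\right)\binom{n}{\frac n2}^2.
\]
If $n$ is odd, then
\[
\brank(\Det_n)\geq\left(1+\frac{16(n^2+8n+9)}{(n+3)(n+5)^2(n^2-2)}\right)\binom{n}{\frac{n-1}2}^2.
\]
\end{corollary}

\begin{remark}
The relative gain over $\binom{n}{\lfloor n/2\rfloor}^2$ has order $n^{-2}$ in Theorem \ref{main} and order $n^{-3}$ in Corollary \ref{farn}. The first values, rounded up, are as follows. The entry $38$ is a separate theorem in \cite{Farn}.
\begin{center}
\begin{tabular}{lrrrrr}
\toprule
$n$ & 4 & 5 & 6 & 7 & 8\\
\midrule
Partial derivatives & 36 & 100 & 400 & 1225 & 4900\\
Farnsworth & 38 & 107 & 410 & 1259 & 4956\\
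Theorem \ref{main} & 38 & 109 & 411 & 1286 & 4977\\
\bottomrule
\end{tabular}
\end{center}
For $n=3$ we obtain only $11$, while a computer calculation with a different flattening gives $14$ in \cite{Farn}.
\end{remark}

\begin{theorem}\label{permthm}
The bounds of Theorem \ref{main} also hold for $\brank(\perm_n)$.
\end{theorem}

Farnsworth first treats the Koszul flattening that takes $1$-forms to $2$-forms, which gives a weaker bound than Corollary \ref{farn}. He then passes to the flattening from $2$-forms to $3$-forms. He identifies its image as a sum of nine irreducible $GL_n\times GL_n$-modules by means of five highest weight vector computations. We stay with $1$-forms, but differentiate only in the variables on two or three cyclic diagonals of the matrix. These few variables already force the kernel to be small, and the number by which the rank must be divided drops from $n^2-1$ to $2n-1$ or $3n-1$.

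The idea of restricting a Koszul flattening to a well chosen subspace is taken from the work of Landsberg and Ottaviani on matrix multiplication \cite{LandOttMM}. When all $n^2$ variables are used, our estimate of the kernel amounts to Shafiei's theorem that the apolar ideal of $\Det_n$ is generated by quadrics \cite{Shafiei}. Lemmas \ref{vanish} and \ref{agree} mirror her monomial and binomial generators; compare the short argument in \cite[\S 3.1]{BoijTeit}. The syzygies among these generators, which govern the flattening on $2$-forms, were studied by Alper and Rowlands \cite{AlpRow}, and Guan \cite{Guan} computed the Koszul flattenings of $x_1\cdots x_n$ one weight at a time. Our proof does not depend on any of these results.

Asymptotically larger lower bounds are known for the symmetric rank and the cactus rank of $\Det_n$ \cite{Shafiei,DerkTeit}, but a lower bound for either of these need not be a lower bound for border rank.

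\section{Background}

Let $V$ have basis $X^i_j$, $i,j\in[n]$, and let $S^dV^*$ act on polynomials as differential operators of order $d$. For a position $e=(i,j)\in[n]\times[n]$, put $\partial_e=\partial/\partial X^i_j$. Fix an integer $k$ with $2\leq k\leq n-1$.

Write $\Delta^I_J$ for the minor of $(X^i_j)$ with rows $I$ and columns $J$, and $M_k$ for the span of the $k\times k$ minors. Distinct minors share no monomial, so they are linearly independent and $\dim M_k=\binom nk^2$. We denote the coefficient of $\Delta^I_J$ in a linear combination $f$ of minors by $[\Delta^I_J]f$.

The derivative of a minor with respect to $X^i_j$ is zero unless the minor uses row $i$ and column $j$. In that case it is, up to sign, the minor with this row and column deleted. It follows that the derivatives of $\Det_n$ of order $n-k$ span $M_k$. It also follows that for $f\in M_k$, $e=(i,j)$ and $|I|=|J|=k-1$,
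\begin{equation}\label{coef}
[\Delta^I_J]\,\partial_ef=
\begin{cases}
\pm[\Delta^{I\cup\{i\}}_{J\cup\{j\}}]f&\text{if $i\notin I$ and $j\notin J$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The signs will play no role.

\begin{definition}
Let $E\subset[n]\times[n]$ be nonempty and let $P\in S^nV$. The \textbf{Koszul flattening of $P$ along $E$} is the linear map
\begin{align*}
\F_E(P):(S^{n-k}V^*)^E&\longrightarrow(S^{k-1}V)^{E\times E},\\
(D_e)_{e\in E}&\longmapsto(\partial_{e'}D_eP-\partial_eD_{e'}P)_{e,e'\in E}.
\end{align*}
\end{definition}

The next statement is an instance of the method of \cite{LandOtt}. We include its proof.

\begin{prop}\label{flat}
$\rank\F_E(P)\leq(|E|-1)\,\brank(P)$.
\end{prop}

\begin{proof}
First let $P=\ell^n$ with $\ell\in V$, and put $\lambda_e=\partial_e\ell\in\mathbb{C}$. We have $D_e\ell^n=a_e\ell^k$ for some scalars $a_e$, so the image of $(D_e)$ has entries $k(\lambda_{e'}a_e-\lambda_ea_{e'})\ell^{k-1}$. This expression is linear in $a\in\mathbb{C}^E$. It vanishes at $a=\lambda$, and it vanishes identically if $\lambda=0$. Hence $\rank\F_E(\ell^n)\leq|E|-1$.

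As $\F_E(P)$ is linear in $P$, we get $\rank\F_E(P)\leq r(|E|-1)$ for every sum $P$ of $r$ powers. This condition on $P$ is Zariski closed.
\end{proof}

\section{A Preliminary Result}\label{prelim}

We first prove a bound for every set of positions that is spread well enough across the matrix.

\begin{definition}
A set $E\subset[n]\times[n]$ is \textbf{$k$-blocking} if it meets every rectangle $I\times J$ of size $(k-1)\times k$ or $k\times(k-1)$. Here $I$ and $J$ are arbitrary subsets of $[n]$, not necessarily intervals.
\end{definition}

Let $E$ be $k$-blocking. The polynomials $f_e=D_e\Det_n$ range independently over $M_k$, so
\begin{equation}\label{ranknull}
\rank\F_E(\Det_n)=|E|\binom nk^2-\dim Z,
\end{equation}
where
\[
Z=\{(f_e)\in M_k^E:\partial_{e'}f_e=\partial_ef_{e'}\text{ for all }e,e'\in E\}.
\]
In the next two lemmas, $(f_e)$ is an element of $Z$.

\begin{lemma}\label{vanish}
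Let $e=(i,j)\in E$ and $|I|=|J|=k$. If $i\in I$ or $j\in J$, then $[\Delta^I_J]f_e=0$.
\end{lemma}

\begin{proof}
Suppose $i\in I$; the other case is symmetric. Choose $e'=(i',j')\in E$ in the $(k-1)\times k$ rectangle $(I\sm\{i\})\times J$, and put $I'=I\sm\{i'\}$ and $J'=J\sm\{j'\}$. Since $i\in I'$, formula \eqref{coef} gives
\[
\pm[\Delta^I_J]f_e=[\Delta^{I'}_{J'}]\,\partial_{e'}f_e=[\Delta^{I'}_{J'}]\,\partial_ef_{e'}=0.\qedhere
\]
\end{proof}

Thus the only coefficients of the $f_e$ that can be nonzero are
\[
c_e(R,C):=[\Delta^{R\sm\{i\}}_{C\sm\{j\}}]f_e,\qquad |R|=|C|=k+1,\quad e=(i,j)\in E\cap(R\times C).
\]

\begin{lemma}\label{agree}
For fixed $R$ and $C$, the numbers $c_e(R,C)$ are all equal up to sign.
\end{lemma}

\begin{proof}
Let $e=(i,j)$ and $e'=(i',j')$ be distinct elements of $E\cap(R\times C)$. If they lie in different rows and different columns, take the coefficient of $\Delta^{R\sm\{i,i'\}}_{C\sm\{j,j'\}}$ in $\partial_{e'}f_e=\partial_ef_{e'}$. By \eqref{coef}, this gives $c_e(R,C)=\pm c_{e'}(R,C)$.

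If they share a row or a column, then $(R\sm\{i,i'\})\times(C\sm\{j,j'\})$ has size $k\times(k-1)$ or $(k-1)\times k$, so it contains some $e''\in E$. The first case applies to $e,e''$ and to $e',e''$.
\end{proof}

\begin{theorem}\label{blocking}
If $E$ is $k$-blocking, then
\[
\brank(\Det_n)\geq\binom nk^2+\frac{1}{|E|-1}\left(\binom nk^2-\binom n{k+1}^2\right).
\]
\end{theorem}

\begin{proof}
For each pair $R,C$ of $(k+1)$-subsets of $[n]$, select one position $e\in E\cap(R\times C)$. By Lemmas \ref{vanish} and \ref{agree}, an element of $Z$ is zero as soon as the selected coefficients $c_e(R,C)$ are zero. Therefore $\dim Z\leq\binom n{k+1}^2$. Now combine \eqref{ranknull} with Proposition \ref{flat}.
\end{proof}

\begin{remark}
Taking $E=[n]\times[n]$ and $k=\lceil n/2\rceil$ gives exactly the preliminary bound of \cite[\S 3]{Farn}. Any smaller blocking set does better.
\end{remark}

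\section{Proof of Main Theorem}\label{mainsec}

Let $n\geq3$, $k=\lceil n/2\rceil$ and $b=n-2k+3$. Thus $b=3$ for even $n$ and $b=2$ for odd $n$. Identify $[n]$ with $\mathbb{Z}/n\mathbb{Z}$, and consider the cyclic band
\[
E=\{(i,i+t):i\in\mathbb{Z}/n\mathbb{Z},\ 0\leq t\leq b-1\},
\]
which has $bn$ elements.

\begin{lemma}
The band $E$ is $k$-blocking.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be nonempty with $|I|+|J|=2k-1$. The positions of $E$ in the rows $I$ occupy the columns $I+\{0,\ldots,b-1\}$. This set is obtained from $I$ by applying $S\mapsto S\cup(S+1)$ a total of $b-1$ times, and that operation enlarges every nonempty proper subset of $\mathbb{Z}/n\mathbb{Z}$. So it has at least $\min(n,|I|+b-1)=n+1-|J|$ elements, and it must meet $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{blocking} to the band. We have $|E|-1=bn-1$ and $\binom nk=\binom n{\lfloor n/2\rfloor}$, and
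\[
1-\frac{\binom n{k+1}^2}{\binom nk^2}=1-\frac{(n-k)^2}{(k+1)^2}=
\begin{cases}
4(n+1)/(n+2)^2&\text{for $n$ even,}\\
8(n+1)/(n+3)^2&\text{for $n$ odd.}
\end{cases}
\]
These are the stated bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{farn}]
For $n\geq5$ we have $2b\leq n$, so $bn-1\leq(n^2-2)/2$. The fractions in Theorem \ref{main} are therefore at least
\[
\frac{8(n+1)}{(n+2)^2(n^2-2)}\quad\text{($n$ even)},\qquad
\frac{16(n+1)}{(n+3)^2(n^2-2)}\quad\text{($n$ odd)}.
\]
These exceed the corresponding fractions in Corollary \ref{farn}, because
\begin{align*}
(n+1)(n-1)(n+4)^2-(n+2)(n^3+6n^2-8)&=3n^2>0,\\
(n+1)(n+5)^2-(n+3)(n^2+8n+9)&=2n-2>0.\qedhere
\end{align*}
\end{proof}

\section{The Permanent}

\begin{proof}[Proof of Theorem \ref{permthm}]
Let $\Delta^I_J$ now denote the permanent of the submatrix with rows $I$ and columns $J$. These polynomials are linearly independent, those of size $k$ span the space of derivatives of $\perm_n$ of order $n-k$, and \eqref{coef} holds with all signs positive. Sections \ref{prelim} and \ref{mainsec} used no other property of minors.
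\end{proof}

\end{document}
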